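# Symmetry instead of Itô's formula: a short proof of the Jentzen–Lindner–Pušnik theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jentzen, Lindner and Pušnik proved uniform exponential moment bounds and strong convergence rates for tamed-truncated exponential Euler approximations of stochastic convolutions. We give a short, self-contained proof of their theorem. The taming map is odd, so both the scheme and its error are finite sums of conditionally symmetric terms. One inequality for such sums, proved with the binomial theorem, gives both assertions. We use neither Itô's formula nor the Burkholder–Davis–Gundy inequality. The same proof gives the endpoint exponents, temporal orders up to 1, and exponential moments in stronger norms.

## 1. Introduction

### Setting

Let $H$ and $U$ be separable real Hilbert spaces. We write $|\cdot|$ for their norms, $\|\cdot\|_{\mathrm{HS}}$ for the Hilbert–Schmidt norm of operators from $U$ to $H$, and $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$.

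Let $(\varphi_i)_{i\in\mathbb N}$ be an orthonormal basis of $H$. Let $A$ be the self-adjoint operator with $A\varphi_i=-\lambda_i\varphi_i$, where $\inf_i\lambda_i>0$. Let $T>0$, $\beta\ge0$ and $B\in\mathrm{HS}(U,D((-A)^\beta))$. Let $W$ be an $\mathrm{Id}_U$-cylindrical Wiener process with respect to a filtration $(\mathcal F_t)_{t\in[0,T]}$ satisfying the usual conditions. The stochastic convolution is

$$O_t=\int_0^t e^{(t-s)A}B\,dW_s .$$

For $M,N\in\mathbb N$, let $P_N$ be the orthogonal projection onto the span of $\varphi_1,\dots,\varphi_N$, and put

$$h=T/M,\qquad \Lambda_N=\inf_{i>N}\lambda_i,\qquad W^N_t=\int_0^tP_NB\,dW_s .$$

Let $\chi=\chi^{M,N}$ be an adapted process with values in $[0,1]$. The tamed-truncated scheme $V=V^{M,N}$ is defined by $V_0=0$ and

$$V_t=e^{(t-kh)A}\Big(V_{kh}+\chi_{kh}\,\frac{W^N_t-W^N_{kh}}{1+|W^N_t-W^N_{kh}|^2}\Big),\qquad t\in[kh,(k+1)h],\quad 0\le k<M. \tag{1}$$

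### The known result and its proof

**Theorem A** (Jentzen, Lindner and Pušnik [1, Theorem 1.1]). *Let $p>0$, $\gamma\in[0,\beta+\frac12)$ and $\eta,\rho\in[0,\beta+\frac12-\gamma)$ with $\rho<\frac12$. Assume that*

$$\sup_{M,N}\ \sup_{s\in[0,T]}M^\rho\,\|1-\chi^{M,N}_s\|_{\max\{p,2\}}<\infty .$$

*Then there are $\varepsilon>0$ and $C<\infty$ such that, for all $M,N\in\mathbb N$ and $t\in[0,T]$,*

*(i)* $\ \mathbb E\exp(\varepsilon|V_t^{M,N}|^2)\le C$,

*(ii)* $\ \|(-A)^\gamma(V^{M,N}_t-O_t)\|_p\le C(\Lambda_N^{-\eta}+M^{-\rho})$.

The proof in [1] applies Itô's formula to the taming map $x\mapsto x/(1+|x|^2)$. This writes the scheme as a mild Itô process with a random diffusion coefficient and an additional drift (Lemma 2.1 there). The resulting terms are estimated by repeated use of the Burkholder–Davis–Gundy inequality (Lemmas 2.2 and 2.5). The exponential bound takes a further drift estimate, a second application of Itô's formula and a recursion over moments (Lemmas 2.6–2.8).

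I know of no other proof of Theorem A in the literature. The results of [1] are used for the stochastic Burgers equation in [2]. The analysis of a related scheme with multiplicative noise in [3, Section 3] again rests on Itô's formula and the Burkholder–Davis–Gundy inequality.

### What is new

The main contribution is the proof in Sections 2 and 3. A tamed increment is symmetric and no larger than the Gaussian increment it comes from. We use these two facts directly, so the taming map is never differentiated and no drift appears. The only stochastic integrals have deterministic integrands. Besides their basic properties, we need only elementary inequalities such as those of Jensen, Hölder and Minkowski.

The proof gives a stronger statement with no extra work. Put $b_i=|B^*\varphi_i|$, where $B^*$ is the adjoint of $B\colon U\to H$, and

$$K_r=\Big(\frac12\sum_i\lambda_i^{2r-1}b_i^2\Big)^{1/2}.$$

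Then $K_r<\infty$ for all $r\le\beta+\frac12$, because $\sum_i\lambda_i^{2\beta}b_i^2=\|(-A)^\beta B\|_{\mathrm{HS}}^2$ and $\inf_i\lambda_i>0$.

**Theorem B.** *Let $M,N\in\mathbb N$, $t\in[0,T]$ and $\gamma\in[0,\beta+\frac12]$. Put*

$$v=\sum_i\lambda_i^{2\gamma}b_i^2\int_0^Te^{-2\lambda_is}\,ds\ \le K_\gamma^2 .$$

*(i) If $\varepsilon\ge0$ and $2e\varepsilon v<1$, then*

$$\mathbb E\exp\big(\varepsilon|(-A)^\gamma V_t|^2\big)\le\frac1{1-2e\varepsilon v}.$$

*(ii) Let $p\ge2$ and $\eta,\rho\in[0,\beta+\frac12-\gamma]$ with $\rho\le1$. Put $\delta=\max_{0\le k<M}\|1-\chi_{kh}\|_p$. Then*

$$\|(-A)^\gamma(O_t-V_t)\|_p\le 8p^2\Big(K_{\gamma+\eta}\Lambda_N^{-\eta}+K_{\gamma+\rho}h^\rho+K_\gamma\big(\delta+h\|B\|_{\mathrm{HS}}^2\big)\Big).$$

**Theorem B implies Theorem A.** For (i), take $\gamma=0$. For (ii), replace $p$ by $\max\{p,2\}$, which can only increase the left side. Then $\delta\le CM^{-\rho}$ by hypothesis, $h^\rho=T^\rho M^{-\rho}$, and $h\le TM^{-\rho}$. ∎

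Theorem B includes the endpoints $\gamma+\eta=\beta+\frac12$ and $\gamma+\rho=\beta+\frac12$, and it allows $\rho\le1$ in place of $\rho<\frac12$. It also bounds exponential moments of $|(-A)^\gamma V_t|^2$ for every $\gamma\le\beta+\frac12$, where [1] treats $\gamma=0$.

### Credit for the tools

I claim no novelty for the tools. Lemma 1 is standard. The proof of Lemma 2 is a conditional version of the classical even-moment argument behind the inequalities of Khintchine and Bonami. Integrating the semigroup exactly in each eigenmode is also standard; see for example [3, Section 2].

The conclusion of Lemma 2 is modelled on the martingale inequality $\|\sum d_k\|_p^2\le(p-1)\sum\|d_k\|_p^2$ of Pinelis [4] and Rio [5]; see also [6]. That inequality, combined with Gaussian bounds for the increments, gives only $\|V_t\|_p=O(p)$. Part (i) needs $O(\sqrt p)$, which Lemma 2 provides.

## 2. Two elementary inequalities

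Write $m_j=1\cdot3\cdots(2j-1)$, with $m_0=1$, for the $2j$-th moment of a standard normal variable. By the inequality of arithmetic and geometric means, $m_j\le j^j$ for $j\ge1$.

**Lemma 1.** *If $G$ is a centred Gaussian vector in $H$ and $j\in\mathbb N$, then $\mathbb E|G|^{2j}\le m_j\|G\|_2^{2j}$. In particular, $\|G\|_{2j}\le\sqrt j\,\|G\|_2$.*

*Proof.* Put $G_i=\langle G,\varphi_i\rangle$. By Minkowski's inequality,

$$\|G\|_{2j}^2=\Big\|\sum_iG_i^2\Big\|_j\le\sum_i\|G_i^2\|_j=m_j^{1/j}\sum_i\mathbb E G_i^2=m_j^{1/j}\|G\|_2^2 .\qquad∎$$

Let $\mathcal G_0\subseteq\dots\subseteq\mathcal G_L$ be $\sigma$-algebras, and write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal G_k]$. We call $H$-valued random variables $d_0,\dots,d_{L-1}$ *conditionally symmetric* if each $d_k$ is $\mathcal G_{k+1}$-measurable and has the same conditional law given $\mathcal G_k$ as $-d_k$.

**Lemma 2.** *Let $n\in\mathbb N$ and $2\le p\le2n$. Let $d_0,\dots,d_{L-1}$ be conditionally symmetric. Let $\sigma_k\ge0$ be $\mathcal G_k$-measurable random variables such that*

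$$\mathbb E_k|d_k|^{2j}\le m_j\,\sigma_k^{2j}\qquad(1\le j\le n). \tag{2}$$

*Then*

$$\Big\|\sum_kd_k\Big\|_p^2\le2n\sum_k\|\sigma_k\|_p^2 .$$

*Proof.* For $x,y\in H$ we have $|x\pm y|^2=a\pm b$, where $a=|x|^2+|y|^2$ and $|b|\le2|x||y|$. By the binomial theorem, $(a+b)^n+(a-b)^n$ is a nondecreasing function of $|b|$. Hence

$$\frac{|x+y|^{2n}+|x-y|^{2n}}2\le\frac{(|x|+|y|)^{2n}+(|x|-|y|)^{2n}}2=\sum_{j=0}^n\binom{2n}{2j}|x|^{2n-2j}|y|^{2j}.$$

Apply this with $x=S_k:=\sum_{l<k}d_l$ and $y=d_k$. Conditional symmetry and (2) give

$$\mathbb E_k|S_{k+1}|^{2n}\le\sum_{j=0}^n\binom{2n}{2j}m_j\,|S_k|^{2n-2j}\sigma_k^{2j}\le\big(|S_k|^2+2n\sigma_k^2\big)^n. \tag{3}$$

The second inequality holds because

$$\binom{2n}{2j}m_j=\binom nj\prod_{l=1}^j(2n-2l+1)\le\binom nj(2n)^j .$$

Since $p\le2n$, conditional Jensen's inequality turns (3) into $\mathbb E_k|S_{k+1}|^p\le(|S_k|^2+2n\sigma_k^2)^{p/2}$. Taking expectations and using Minkowski's inequality in $L^{p/2}$, we get

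$$\|S_{k+1}\|_p^2\le\|S_k\|_p^2+2n\|\sigma_k\|_p^2 .$$

Summing over $k$ proves the lemma. ∎

## 3. Proof of Theorem B

The case $t=0$ is trivial. Fix $t>0$, and let $0=t_0<\dots<t_L=t$ consist of the grid points below $t$ together with $t$. Put $\mathcal G_k=\mathcal F_{t_k}$.

**Step 1: two conditionally symmetric sums.** For $0\le k<L$ define

$$X_k=W^N_{t_{k+1}}-W^N_{t_k},\qquad a_k=\frac{\chi_{t_k}}{1+|X_k|^2}\in[0,1],$$

$$Y_k=(-A)^\gamma e^{(t-t_k)A}X_k,\qquad Z_k=\int_{t_k}^{t_{k+1}}(-A)^\gamma e^{(t-s)A}B\,dW_s .$$

The last integral exists because $v<\infty$. Iterating (1) and splitting the integral that defines $O_t$ gives

$$(-A)^\gamma V_t=\sum_ka_kY_k,\qquad(-A)^\gamma(O_t-V_t)=\sum_k(Z_k-a_kY_k). \tag{4}$$

The triple $(X_k,Y_k,Z_k)$ is centred Gaussian, $\mathcal G_{k+1}$-measurable and independent of $\mathcal G_k$, while $\chi_{t_k}$ is $\mathcal G_k$-measurable. Changing the sign of the triple preserves its conditional law given $\mathcal G_k$ and leaves $a_k$ unchanged. So the terms of both sums in (4) are conditionally symmetric.

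**Step 2: variances.** Both $Y_k$ and $Z_k$ are Wiener integrals over $[t_k,t_{k+1})$. In the $i$-th coordinate, the integrand of $Y_k$ is that of $Z_k$ multiplied by

$$q_i(s)=\mathbf 1_{\{i\le N\}}\,e^{-\lambda_i(s-t_k)}\in[0,1],\qquad s\in[t_k,t_{k+1}).$$

Let $\eta$ and $\rho$ be as in (ii). For $i>N$ we have $1-q_i=1\le(\lambda_i/\Lambda_N)^\eta$. For $i\le N$ we have $1-q_i\le\min\{1,\lambda_ih\}\le(\lambda_ih)^\rho$. The Itô isometry and the bound $\int_0^te^{-2\lambda_i(t-s)}ds\le1/(2\lambda_i)$ give

$$\sum_k\|Y_k\|_2^2=\sum_i\lambda_i^{2\gamma}b_i^2\int_0^te^{-2\lambda_i(t-s)}q_i(s)^2\,ds\le v, \tag{5}$$

$$\sum_k\|Z_k-Y_k\|_2^2=\sum_i\lambda_i^{2\gamma}b_i^2\int_0^te^{-2\lambda_i(t-s)}(1-q_i(s))^2\,ds\le K_{\gamma+\eta}^2\Lambda_N^{-2\eta}+K_{\gamma+\rho}^2h^{2\rho}. \tag{6}$$

**Step 3: proof of (i).** Take $d_k=a_kY_k$. Since $|d_k|\le|Y_k|$, Lemma 1 shows that (2) holds for every $n$ with $\sigma_k=\|Y_k\|_2$. Lemma 2 with $p=2n$, together with (5) and $n^n\le e^nn!$, gives

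$$\mathbb E|(-A)^\gamma V_t|^{2n}\le(2nv)^n\le n!\,(2ev)^n .$$

Therefore $\mathbb E\exp(\varepsilon|(-A)^\gamma V_t|^2)\le\sum_{n\ge0}(2e\varepsilon v)^n$, which is (i).

**Step 4: proof of (ii).** Take $d_k=Z_k-a_kY_k$, $n=\lceil p/2\rceil$ and $\sigma_k=(\mathbb E_k|d_k|^{2n})^{1/(2n)}$. Then (2) holds by Jensen's inequality, as $m_j\ge1$. Since $0\le1-a_k\le1-\chi_{t_k}+|X_k|^2$, we have

$$|d_k|\le|Z_k-Y_k|+(1-\chi_{t_k})|Y_k|+|X_k|^2|Y_k| .$$

The Gaussian triple is independent of $\mathcal G_k$, so the conditional Minkowski and Hölder inequalities give

$$\sigma_k\le\|Z_k-Y_k\|_{2n}+(1-\chi_{t_k})\|Y_k\|_{2n}+\|X_k\|_{6n}^2\|Y_k\|_{6n}.$$

By Lemma 1 and $\|X_k\|_2^2\le h\|B\|_{\mathrm{HS}}^2$,

$$\|\sigma_k\|_p\le(3n)^{3/2}\Big(\|Z_k-Y_k\|_2+\big(\delta+h\|B\|_{\mathrm{HS}}^2\big)\|Y_k\|_2\Big).$$

Now Lemma 2, the triangle inequality in $\ell^2$, (5) and (6) yield

$$\|(-A)^\gamma(O_t-V_t)\|_p\le\sqrt{2n}\,(3n)^{3/2}\Big(K_{\gamma+\eta}\Lambda_N^{-\eta}+K_{\gamma+\rho}h^\rho+\sqrt v\,\big(\delta+h\|B\|_{\mathrm{HS}}^2\big)\Big).$$

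Finally, $\sqrt v\le K_\gamma$, and $\sqrt{2n}\,(3n)^{3/2}=\sqrt{54}\,n^2\le8p^2$ because $n\le p$. This proves Theorem B, and with it Theorem A. ∎

## 4. Complements

Nothing in this section is needed for Theorems A and B. Sections 4.1 and 4.2 show that the method also gives Corollaries 3.1–3.4 of [1], up to the values of the constants. Section 4.3 sharpens the constant in (i).

### 4.1 Arbitrary grids and projected noise

Section 3 does not use that the steps are equal. It applies to any finite partition of $[0,T]$, with $h$ the largest step and $\delta$ the maximum of $\|1-\chi_s\|_p$ over the partition points $s<T$.

Next, replace $P_NB$ in the scheme by $\tilde B=PB\hat P$. Here $P$ is the orthogonal projection onto the span of finitely many $\varphi_i$, and $\hat P$ is an orthogonal projection in $U$. Apply Section 3 with $\tilde B$ in place of $B$, and with $N$ so large that $P_N\tilde B=\tilde B$. The numbers $b_i$ do not increase. They vanish for $i>N$, so the term with $\Lambda_N$ drops out of (6).

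Let $\tilde O$ be the stochastic convolution of $\tilde B$. Then $(-A)^\gamma(O_t-\tilde O_t)$ is Gaussian, and the Itô isometry gives

$$\|(-A)^\gamma(O_t-\tilde O_t)\|_2^2\le\tfrac12\|(-A)^{\gamma-1/2}(B-\tilde B)\|_{\mathrm{HS}}^2 .$$

By Lemma 1 and the triangle inequality, Theorem B therefore holds for this scheme with $K_{\gamma+\eta}\Lambda_N^{-\eta}$ replaced by $\|(-A)^{\gamma-1/2}(B-\tilde B)\|_{\mathrm{HS}}$.

Part (i) now gives the moment bounds of [1, Corollaries 3.1 and 3.4]. It covers the range $\varepsilon<(8\max\{\|B\|_{\mathrm{HS}},1\}^2\max\{T,1\})^{-2}$ stated there, because $v\le T\|B\|_{\mathrm{HS}}^2$ when $\gamma=0$.

Part (ii) gives the error bound of [1, Corollary 3.3]. Indeed, $\gamma-\frac12\le\beta-\eta$, and $V_t-P'O_t=P'(V_t-O_t)$ for every coordinate projection $P'\ge P$.

### 4.2 Hölder continuity in time

**Proposition 3.** *Let $p\ge2$, $\gamma\ge0$ and $\rho\in[0,\frac12]$ with $\gamma+\rho\le\beta+\frac12$. Then*

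$$\|(-A)^\gamma(V_t-V_s)\|_p\le C(t-s)^\rho\qquad(0\le s<t\le T),$$

*where $C$ does not depend on $s$, $t$, the grid, the projections or $\chi$.*

*Proof.* Use the notation of Section 3 and choose $l$ with $t_l\le s<t_{l+1}$. Split the integrals $X_l=X'+X''$ and $Y_l=Y'+Y''$ into their parts before and after time $s$. Put $a'=\chi_{t_l}/(1+|X'|^2)$. Then

$$(-A)^\gamma(V_t-V_s)=(e^{(t-s)A}-I)(-A)^\gamma V_s+(a_l-a')Y'+a_lY''+\sum_{k>l}a_kY_k .$$

The first term has norm at most $(t-s)^\rho|(-A)^{\gamma+\rho}V_s|$. The moments of the last factor are bounded by Step 3, applied with $\gamma+\rho$ in place of $\gamma$.

The second term has norm at most $|X''||Y'|$, since $r\mapsto1/(1+r^2)$ is 1-Lipschitz. By independence and Lemma 1, its $L^p$ norm is at most $C(t-s)^{1/2}$.

The last two terms are bounded by Lemmas 1 and 2, together with

$$\|Y''\|_2^2+\sum_{k>l}\|Y_k\|_2^2\le\frac12\sum_i\lambda_i^{2\gamma-1}b_i^2\big(1-e^{-2\lambda_i(t-s)}\big)\le2K_{\gamma+\rho}^2(t-s)^{2\rho}.\qquad∎$$

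This gives [1, Corollary 3.2], and includes the endpoint exponents.

### 4.3 The sharp exponential bound

**Proposition 4.** *In the setting of Theorem B, if $\varepsilon\ge0$ and $2\varepsilon v<1$, then*

$$\mathbb E\exp\big(\varepsilon|(-A)^\gamma V_t|^2\big)\le(1-2\varepsilon v)^{-1/2}.$$

*No smaller function of $\varepsilon$ and $v$ is a valid bound in general.*

*Proof.* Take $d_k=a_kY_k$ and $\sigma_k=\|Y_k\|_2$ as in Step 3, and put $s_k=(\sum_{l<k}\sigma_l^2)^{1/2}$. Let $g,g'$ be independent standard normal variables. We claim that $\mathbb E|S_k|^{2n}\le\mathbb E(s_kg)^{2n}$ for all $n$. This is clear for $k=0$. If it holds for $k$, the first inequality in (3) gives

$$\mathbb E|S_{k+1}|^{2n}\le\sum_{j=0}^n\binom{2n}{2j}\mathbb E(s_kg)^{2n-2j}\,\mathbb E(\sigma_kg')^{2j}=\mathbb E(s_kg+\sigma_kg')^{2n}=\mathbb E(s_{k+1}g)^{2n}.$$

This proves the claim. Since $s_L^2\le v$ by (5), summing the exponential series gives

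$$\mathbb E e^{\varepsilon|S_L|^2}\le\mathbb E e^{\varepsilon vg^2}=(1-2\varepsilon v)^{-1/2}.$$

For sharpness, let $B$ have range $\mathbb R\varphi_1$ and let $\chi\equiv1$. Then $(-A)^\gamma O_T$ has the law of $\sqrt v\,g\varphi_1$. By Section 4.1 with $\tilde B=B$, we have $(-A)^\gamma V_T^{M,1}\to(-A)^\gamma O_T$ in $L^2$ as $M\to\infty$. Fatou's lemma then gives

$$\liminf_{M\to\infty}\mathbb E\exp\big(\varepsilon|(-A)^\gamma V_T^{M,1}|^2\big)\ge(1-2\varepsilon v)^{-1/2}.\qquad∎$$

## References

[1] A. Jentzen, F. Lindner and P. Pušnik, *Exponential moment bounds and strong convergence rates for tamed-truncated numerical approximations of stochastic convolutions*, arXiv:1812.05198 (2018). Numbering refers to the arXiv version.

[2] M. Hutzenthaler, A. Jentzen, F. Lindner and P. Pušnik, *Strong convergence rates on the whole probability space for space-time discrete numerical approximation schemes for stochastic Burgers equations*, arXiv:1911.01870 (2019).

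[3] M. Hutzenthaler and R. Link, *Strong convergence rates for full-discrete approximations of stochastic Burgers equations with multiplicative noise*, arXiv:2210.17536 (2022).

[4] I. Pinelis, *Optimum bounds for the distributions of martingales in Banach spaces*, Ann. Probab. 22 (1994), 1679–1706.

[5] E. Rio, *Moment inequalities for sums of dependent random variables under projective conditions*, J. Theoret. Probab. 22 (2009), 146–163.

[6] J. Pleis and A. Rößler, *A note on some martingale inequalities*, arXiv:2006.16048 (2020).
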